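\documentclass{amsart}
\usepackage{hyperref,amsbsy,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Exceptional critical bases for double base expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Komornik--Loreti constant $\cK(q_0)$ is the value of $q_1$ at which the set $U_{q_0,q_1}$ of unique $(q_0,q_1)$-expansions becomes uncountable. Komornik, Steiner and Zou conjectured that $U_{q_0,\cK(q_0)}$ is countably infinite for all $q_0$ outside a set of Hausdorff dimension zero. We prove this in a sharp form: locally, the number of intervals of length $r$ needed to cover the exceptional set has exact order $(\log\frac1r)^\gamma$, where $\gamma\approx2.479$ solves $\zeta(\gamma-1)=2\zeta(\gamma)$. The closure of this set is exactly the set where $\cK$ is not differentiable. We then show that $q_0$ is transcendental whenever $U_{q_0,\cK(q_0)}$ is uncountable, and we determine all $q_0$ for which $q_0$ and $\cK(q_0)$ are algebraically independent. In particular, $\cK$ permutes the algebraic numbers greater than one, and $U_{q_0,q_1}$ is countable or has positive entropy as soon as one of the two bases is algebraic.
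\end{abstract}
\maketitle

\section{Introduction}
Given two bases $q_0,q_1>1$, the value of a sequence $i_1i_2\cdots\in\{0,1\}^\infty$ is
\[
\pi_{q_0,q_1}(i_1i_2\cdots):=\sum_{k=1}^\infty\frac{i_k}{q_{i_1}q_{i_2}\cdots q_{i_k}},
\]
and $U_{q_0,q_1}$ denotes the set of sequences that share their value with no other sequence. For equal bases, Glendinning and Sidorov~\cite{GS} found two thresholds: $U_{q,q}$ contains a non-constant sequence when $q$ exceeds the golden ratio, and it is uncountable from the Komornik--Loreti constant $q_{KL}\approx1.787$ on. The constant $q_{KL}$, introduced in~\cite{KL}, is the only base where $U_{q,q}$ is uncountable with zero entropy. Allouche and Cosnard~\cite{AC} deduced its transcendence from a theorem of Mahler~\cite{Mah}.

For two bases, the thresholds become functions,
\begin{align*}
\cG(q_0)&:=\inf\{q_1>1: U_{q_0,q_1}\ne\{\ol0,\ol1\}\},\\
\cK(q_0)&:=\inf\{q_1>1: U_{q_0,q_1}\text{ is uncountable}\},
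\end{align*}
where a bar stands for infinite repetition. Komornik, Steiner and Zou~\cite{KSZ} computed them in terms of the Thue--Morse--Sturmian words of~\cite{Ste}. They proved that $\cG$ and $\cK$ are continuous decreasing involutions of $(1,\infty)$, hence almost everywhere differentiable, that they agree only on a set of Hausdorff dimension zero, and that $U_{q_0,q_1}$ has positive entropy for $q_1>\cK(q_0)$. In the latter region, the entropy and the dimension of the univoque set were later determined by Lu, Steiner and Zou~\cite{LSZ}.

On the critical curve $q_1=\cK(q_0)$, the role of $q_{KL}$ is taken by uncountably many points. It is conjectured in~\cite{KSZ} that their abscissae form a set of Hausdorff dimension zero, and the first open problem of that paper asks how fast the number of prefixes of Thue--Morse--Sturmian words grows. To our knowledge, both questions have remained open. The closest results concern a single base: Baker and Steiner~\cite{BS} studied the regularity and the exceptional set of the generalized golden ratio of ternary alphabets, and Allaart and Kong~\cite{AK} showed that an analogous exceptional set for the $\beta$-transformation with a hole at~$0$ has dimension zero.

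In this paper, we answer both questions, with the exact exponent, and we find all points where $\cG$ or $\cK$ is not differentiable. We then determine the arithmetic nature of the critical curve. Here, a transcendence theorem for values at algebraic points would only show that \emph{one} of $q_0$, $\cK(q_0)$ is transcendental at an exceptional point. To show that both are, we prove an algebraic independence theorem that is valid at every point of the punctured unit disc.

\section{Statement of the main results}
Let $S=\{L,M,R\}$, ordered by $L<M<R$, consist of the substitutions
\[
L:0\mapsto0,\ 1\mapsto10,\qquad M:0\mapsto01,\ 1\mapsto10,\qquad R:0\mapsto01,\ 1\mapsto1.
\]
To $\bs=(\sigma_n)_{n\ge1}\in S^\infty$ we attach the infinite words
\[
\ba_\bs:=\lim_{n\to\infty}\sigma_1\cdots\sigma_n(01),\qquad \bb_\bs:=\lim_{n\to\infty}\sigma_1\cdots\sigma_n(10).
\]
The sequence $\bs$ is \emph{primitive} if it ends neither with $\ol L$ nor with $\ol R$; then $\ba_\bs$ and $\bb_\bs$ are \emph{Thue--Morse--Sturmian words}. Put $\Sigma:=S^\infty\setminus\{\ol L,\ol R\}$ and $B:=\{L,R\}^*M$. We call a pair $(\ba,\bb)$ \emph{admissible} if it is $(\ba_\bs,\bb_\bs)$ with $\bs\in\Sigma$, or $(\sigma(\ol0),\sigma(\ol1))$ with $\sigma\in B$. For such a pair, the system
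\begin{equation}\label{e:sys}
\pi_{q_0,q_1}(\ba)=\frac1{q_1},\qquad \pi_{q_0,q_1}(\bb)=\frac1{q_0(q_1-1)}
\end{equation}
has a unique solution in $(1,\infty)^2$ by \cite[Lemma~4.4]{KSZ}. By \cite[Theorem~2.2]{KSZ}, we can write this solution as $(\mu_\bs,\cK(\mu_\bs))$ in the first case and as $(\nu_\sigma,\cG(\nu_\sigma))$ in the second. By \cite[Theorem~2.3]{KSZ},
\begin{align*}
\cT&:=\{q_0>1: U_{q_0,\cK(q_0)}\text{ is uncountable}\}=\{\mu_\bs:\bs\text{ primitive}\},\\
\cE&:=\{q_0>1:\cG(q_0)=\cK(q_0)\}=\{\mu_\bs:\bs\in\Sigma\cap\{L,R\}^\infty\},
\end{align*}
and $U_{q_0,\cK(q_0)}$ is countably infinite for $q_0\notin\cT\cup\cE$. Both sets lie in
\[
\cC:=\{\mu_\bs:\bs\in\Sigma\},
\]
which is the closure of $\cT$ in $(1,\infty)$; see Section~\ref{s:cantor}. Let $\gamma\approx2.479$ be the unique root of $\zeta(\gamma-1)=2\zeta(\gamma)$ in $(2,\infty)$, and let $\mathcal N_r(A)$ be the least number of intervals of length $r$ that cover~$A$.

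\begin{theorem}\label{t:size}\mbox{}
\begin{enumerate}[\upshape(i)]
\item Let $J\subset(1,\infty)$ be a compact interval whose interior meets $\cC$, respectively~$\cE$. Then, as $r\to0$,
\[
\mathcal N_r(\cC\cap J)\asymp(\log\tfrac1r)^\gamma,\quad\text{respectively}\quad\mathcal N_r(\cE\cap J)\asymp(\log\tfrac1r)^2.
\]
In particular, $U_{q_0,\cK(q_0)}$ is countably infinite for all $q_0$ outside a closed set of Hausdorff and packing dimension zero.
\item The Hausdorff measure of $\cT$ for the gauge $(\log\frac1r)^{-s}$ is zero if $s>\gamma$ and infinite if $0<s<\gamma$.
\item The set where $\cK$ is not differentiable is $\cC$. The set where $\cG$ is not differentiable is $\cE\cup\{\nu_\sigma:\sigma\in B\}$. Both functions are real analytic elsewhere.
\end{enumerate}
\end{theorem}

Our second result describes the arithmetic of the critical curve.

\begin{theorem}\label{t:arith}\mbox{}
\begin{enumerate}[\upshape(i)]
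\item The numbers $q_0$ and $\cK(q_0)$ are algebraically independent if and only if $q_0=\mu_\bs$ for a sequence $\bs$ that contains infinitely many $M$ and does not end with~$\ol M$.
\item Every element of $\cT$ is transcendental.
\item The functions $\cG$ and $\cK$ permute the algebraic numbers in $(1,\infty)$.
\item If $q_0$ or $q_1$ is algebraic, then $U_{q_0,q_1}$ is countable or has positive entropy.
\end{enumerate}
\end{theorem}

\begin{example}
Let $q_0=\mu_\bs$ and $q_1=\cK(q_0)$. For $\bs=\ol M$ we have $q_0=q_1=q_{KL}$. For $\bs=L\ol M$, the bases $q_0\approx1.355$ and $q_1\approx2.607$ are transcendental, and \eqref{e:TM} below gives the relation
\[
\frac{q_0(q_0+1)}{q_0^2q_1-1}=\frac1{q_1}+\frac1{q_0(q_1-1)}.
\]
For $\bs=\ol{LM}$, they satisfy no algebraic relation.
\end{example}

The proofs rest on two results about words. Let $P(n)$ be the number of prefixes of length $n$ of the words $\ba_\bs$ with primitive $\bs$. The words $\bb_\bs$ arise from these by exchanging $0$ and $1$, so all Thue--Morse--Sturmian words together have $2P(n)$ prefixes of length~$n$. We write $\varphi$ for Euler's function.

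\begin{theorem}\label{t:prefix}
Define $c_m$ by $\sum_{m\ge1}c_mm^{-s}=\zeta(s)/(2\zeta(s)-\zeta(s-1))$. Then $P(n)=\sum_{m<n}c_m$ for all $n\ge2$, and
\[
P(n)\sim n^\gamma\Big/\Big(\gamma\sum_{m\ge2}\varphi(m)\,m^{-\gamma}\log m\Big).
\]
\end{theorem}

For a finite or infinite word $\bx=x_0x_1\cdots$, put $\widehat{\bx}(z):=\sum_mx_mz^m$.

\begin{theorem}\label{t:series}
Let $\bs\in S^\infty$ contain infinitely many $M$ and not end with $\ol M$. Then, for every $\xi\in\CC$ with $0<|\xi|<1$, at least two of the numbers $\xi$, $\widehat{\ba}_\bs(\xi)$, $\widehat{\bb}_\bs(\xi)$ are algebraically independent.
\end{theorem}

For periodic $\bs$, the two series are Mahler functions. Values of Mahler functions at transcendental points were studied by Amou~\cite{Amo}; see also~\cite{Nis}. We follow the classical scheme of auxiliary function, zero estimate and Gelfond's criterion~\cite{Gel}, applied to a chain of functional equations as in~\cite{LP}. The difficulty is that $\bs$ is subject to no periodicity or growth condition.

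Theorem~\ref{t:prefix} is proved in Section~\ref{s:blocks}. Section~\ref{s:cantor} contains metric estimates, and Section~\ref{s:series} the proof of Theorem~\ref{t:series}. We deduce Theorems~\ref{t:size} and~\ref{t:arith} in Section~\ref{s:proof} and close with some questions.

\section{Blocks and prefixes}\label{s:blocks}
We call the elements of $B$ \emph{blocks}. Each $\sigma\in S^*M$ is a product of blocks in a unique way. The words $\sigma(0)$ and $\sigma(1)$ have the same number of zeros and the same number of ones, and their length $|\sigma|$ is multiplicative in~$\sigma$.

We use the following standard facts; see \cite[Chapter~2]{Lot} and the proofs of \cite[Lemma~4.4 and Proposition~5.4]{KSZ}. For a block $\beta$, we have $\beta(0)=01w$ and $\beta(1)=10w$ for some word $w$, and
\begin{equation}\label{e:mech}
\beta(\ol0)=\big(\lceil m\theta\rceil-\lceil(m-1)\theta\rceil\big)_{m\ge0},
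\end{equation}
where the \emph{slope} $\theta$ is a reduced fraction with denominator $|\beta|$. Each rational number in $(0,1)$ is the slope of exactly one block, so there are $\varphi(n)$ blocks of length $n\ge2$. For primitive $\bs\in\{L,R\}^\infty$, the word $\ba_\bs$ is the right hand side of \eqref{e:mech} with an irrational $\theta\in(0,1)$, and $\bb_\bs$ is obtained from it by exchanging the first two letters.

For $\bq=(q_0,q_1)$ and $\sigma\in S^*M$, let $t_\sigma(\bq):=q_0^{-i}q_1^{-j}$, where $\sigma(0)$ has $i$ zeros and $j$ ones. The next lemma is a form of the well-known factorization of kneading invariants under renormalization; cf.~\cite{GH}.

\begin{lemma}\label{l:prod}
Let $\sigma=\beta_1\cdots\beta_k$ be a product of $k\ge1$ blocks and $t_j=t_{\beta_1\cdots\beta_j}(\bq)$. For all $\bx\in\{0,1\}^\infty$,
\[
\pi_\bq(\sigma(\bx))=\pi_\bq(\sigma(\ol0))+\frac{q_0-1}{q_0q_1}\prod_{j=1}^{k-1}(1-t_j)\ \widehat{\bx}(t_k).
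\]
\end{lemma}

\begin{proof}
We have $\pi_\bq(\sigma(\bx))=\sum_mt_k^m\pi_\bq(\sigma(x_m)\ol0)=\pi_\bq(\sigma(\ol0))+\delta_k\widehat{\bx}(t_k)$, where $\delta_k=\pi_\bq(\sigma(1)\ol0)-\pi_\bq(\sigma(0)\ol0)$. From $\beta(0)=01w$ and $\beta(1)=10w$, we get $\delta_1=\frac1{q_1}-\frac1{q_0q_1}$ and $\delta_{j+1}=(1-t_j)\delta_j$.
\end{proof}

Each non-primitive $\bs\in\Sigma$ has exactly one of the following four forms, with $\tau\in S^*$. Writing $\sigma=\tau M$, one computes
\begin{equation}\label{e:table}
\begin{array}{c|cccc}
\bs&\tau L\ol R&\tau M\ol L&\tau M\ol R&\tau R\ol L\\ \hline
\ba_\bs&\sigma(\ol0)&\sigma(01\ol0)&\sigma(0\ol1)&\sigma(0\ol1)\rule{0pt}{2.6ex}\\
\bb_\bs&\sigma(1\ol0)&\sigma(1\ol0)&\sigma(10\ol1)&\sigma(\ol1)
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:prefix}]
The map $\bs\mapsto\ba_\bs$ is continuous and primitive sequences are dense. Hence $P(n)$ counts the prefixes of the compact set $\mathcal A=\{\ba_\bs:\bs\in S^\infty\}$. By \eqref{e:table} and the partition in \cite[Lemma~3.7]{KSZ}, $\mathcal A$ is obtained from the lexicographic interval $[01\ol0,0\ol1]$ by removing the disjoint open intervals $(\sigma(\ol0),\sigma(01\ol0))$, $\sigma\in S^*M$, whose endpoints lie in~$\mathcal A$.

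Call $w$ \emph{special} if both $w0$ and $w1$ are prefixes of elements of $\mathcal A$. Then $P(n+1)-P(n)$ is the number of special words of length~$n$. For special $w$, consider the largest element of $\mathcal A$ starting with $w0$ and the smallest one starting with $w1$. The former is not $w0\ol1$, because the only eventually constant elements of $\mathcal A$ are $01\ol0$ and $0\ol1$. So the two elements bound a non-empty open interval, which is one of the removed intervals. Conversely, the longest common prefix of $\sigma(\ol0)$ and $\sigma(01\ol0)$ is the special word $\sigma(0)$. Therefore
\[
P(n+1)-P(n)=\#\{\sigma\in S^*M:|\sigma|=n\}.
\]
Put $\psi(s)=\sum_{m\ge2}\varphi(m)m^{-s}=\zeta(s-1)/\zeta(s)-1$. The factorization into blocks gives $1+\sum_{\sigma\in S^*M}|\sigma|^{-s}=1/(1-\psi(s))=\sum c_mm^{-s}$. As $P(2)=1=c_1$, the formula for $P(n)$ follows.

We have $\psi(\gamma)=1$ and $\psi'(\gamma)<0$. There is no other solution of $\psi(s)=1$ with $\operatorname{Re}s\ge\gamma$, since it would satisfy $2^{s-\gamma}=3^{s-\gamma}=1$. The Wiener--Ikehara theorem now yields $\sum_{m<n}c_m\sim n^\gamma/(\gamma|\psi'(\gamma)|)$.
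\end{proof}

\section{The set $\cC$}\label{s:cantor}
Let $(\ba,\bb)$ be admissible, and write $\ba=010^{n_1}10^{n_2-n_1}1\cdots$, $\bb=101^{\tilde n_1}01^{\tilde n_2-\tilde n_1}0\cdots$. As in \cite[Section~4]{KSZ}, we put
\begin{align*}
f_\ba(x,y)&:=xy\,\pi_{x,y}(\ba)-x=1-x+\sum_{k\ge1}x^{-n_k}y^{-k},\\
\tilde f_\bb(x,y)&:=\frac{y-xy(y-1)\,\pi_{x,y}(\bb)}{x-1}=1-y+\sum_{l\ge1}x^{-l}y^{-\tilde n_l},
\end{align*}
so that \eqref{e:sys} reads $f_\ba=\tilde f_\bb=0$. For $\sigma=\tau M$, define
\begin{align*}
I_\sigma&:=(\mu_{\tau L\ol R},\mu_{\tau M\ol L}),&J_\sigma&:=(\mu_{\tau M\ol R},\mu_{\tau R\ol L})&&(\sigma\in S^*M),\\
I'_\sigma&:=(\mu_{\tau L\ol R},\nu_\sigma),&J'_\sigma&:=(\nu_\sigma,\mu_{\tau R\ol L})&&(\sigma\in B).
\end{align*}
In view of \eqref{e:table}, Theorem~2.2 and Lemma~4.5 of \cite{KSZ} say the following. The closures of the $I_\sigma$ and $J_\sigma$, together with the points of $\cT$, partition $(1,\infty)$, and they are arranged in the lexicographic order of the defining sequences. The graph of $\cK$ is given by $\tilde f_{\sigma(1\ol0)}=0$ over the closure of $I_\sigma$, and by $f_{\sigma(0\ol1)}=0$ over that of $J_\sigma$. The components of $(1,\infty)\setminus\cE$ are the sets $I'_\sigma\cup\{\nu_\sigma\}\cup J'_\sigma$. The graph of $\cG$ is given by $f_{\sigma(\ol0)}=0$ over the closure of $I'_\sigma$, and by $\tilde f_{\sigma(\ol1)}=0$ over that of~$J'_\sigma$.

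By Lemma~\ref{l:prod}, the two pairs belonging to the ends of one of these intervals cannot solve \eqref{e:sys} at the same point, so the intervals are non-empty. Thus $\cC$ is the complement of $\bigcup_\sigma(I_\sigma\cup J_\sigma)$, and $\bs\mapsto\mu_\bs$ is an increasing bijection from $\Sigma$ onto a closed subset of $(1,\infty)$. It is therefore a homeomorphism onto $\cC$, and $\cT$ is dense in~$\cC$.

In the next two lemmas, the constants depend only on a fixed compact square $\Lambda\subset(1,\infty)^2$. The first lemma is a quantitative version of the transversality argument in \cite[Lemma~4.4]{KSZ}.

\begin{lemma}\label{l:trans}
Let $(\ba,\bb)$ and $(\ba',\bb')$ be admissible pairs, with solutions $\bq,\bq'\in\Lambda$ of \eqref{e:sys}. The Jacobian determinant of $(f_\ba,\tilde f_\bb)$ at $\bq$ is at least $1/(q_0q_1)$. There is a constant $\delta>0$ such that $|\bq-\bq'|\le\delta$ implies
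\[
|\bq-\bq'|\asymp|\pi_{\bq'}(\ba)-\pi_{\bq'}(\ba')|+|\pi_{\bq'}(\bb)-\pi_{\bq'}(\bb')|.
\]
\end{lemma}

\begin{proof}
The words $\ba,\bb$ are either Sturmian of slope $\theta$ or images under one block of slope~$\theta$. By \eqref{e:mech}, their prefixes of length $m+1$ contain between $m\theta$ and $m\theta+1$ ones. Taking $m=n_k+k+1$ in $\ba$ gives $(n_k+1)\theta\ge k(1-\theta)$. Likewise $(\tilde n_l+1)(1-\theta)\ge l\theta$, hence $(n_k+1)(\tilde n_l+1)\ge kl$. At $(x,y)=\bq$, the series in $f_\ba$ and $\tilde f_\bb$ have the sums $x-1$ and $y-1$. Thus $xy$ times the determinant equals
\[
\sum_{k,l\ge1}\frac{(n_k+1+\frac1{x-1})(\tilde n_l+1+\frac1{y-1})-kl}{x^{n_k+l}y^{k+\tilde n_l}}\ge\sum_{k,l\ge1}\frac{x^{-n_k}y^{-k}}{x-1}\,\frac{x^{-l}y^{-\tilde n_l}}{y-1}=1.
\]
The first and second derivatives of $f_\ba,\tilde f_\bb$ are bounded on $\Lambda$, uniformly in the words. Taylor's formula gives $|(f_\ba,\tilde f_\bb)(\bq')|\asymp|\bq-\bq'|$ if $\delta$ is small. It remains to subtract $(f_{\ba'},\tilde f_{\bb'})(\bq')=0$.
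\end{proof}

\begin{lemma}\label{l:gap}
Let $I$ be one of the intervals $I_\sigma,J_\sigma,I'_\sigma,J'_\sigma$, and suppose that the corresponding arc of the graph of $\cK$ or $\cG$ lies in~$\Lambda$. Then $|I|\asymp t_\sigma(\bq)$ for both endpoints $\bq$ of the arc. In particular, $|I|>e^{-C|\sigma|}$ for some constant~$C$.
\end{lemma}

\begin{proof}
Only finitely many of the arcs have diameter greater than $\delta$, and we may ignore them. The pairs at the two endpoints have one word in common. The other words are $\sigma(\bx)$ and $\sigma(\bx')$, where $\widehat{\bx}(z)-\widehat{\bx}'(z)$ is $\pm z$ or $\pm z/(1-z)$. The product in Lemma~\ref{l:prod} is bounded away from zero on $\Lambda$. By Lemma~\ref{l:trans}, the distance of the endpoints is therefore $\asymp t_\sigma(\bq)$. Finally, the slope of the arc is bounded, because $|\partial_y\tilde f_\bb|\ge1$ everywhere and $|\partial_yf_\ba|\ge(x-1)/y$ where $f_\ba=0$.
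\end{proof}

\section{The generating series}\label{s:series}
Throughout this section, $\bs=\beta_1\beta_2\cdots$ is an infinite product of blocks, infinitely many of which differ from $M$, i.e., have length at least~$3$. Put $N_0=1$ and $N_k=|\beta_1\cdots\beta_k|$. Let $u_k,v_k$ be the series $\widehat\ba,\widehat\bb$ of the sequence $\beta_{k+1}\beta_{k+2}\cdots$, and let $D_k=v_k-u_k$. We omit the index $k=0$. Lemma~\ref{l:prod} with $q_0=q_1=1/z$ gives
\begin{equation}\label{e:fe}
u(z)=A_k(z)+\Pi_k(z)\,u_k(z^{N_k}),\qquad D(z)=\Pi_k(z)\,D_k(z^{N_k}),
\end{equation}
where $\Pi_k(z)=\prod_{j<k}(1-z^{N_j})$ and $A_k$ is the series of $\beta_1\cdots\beta_k(\ol0)$. Hence $D(z)=\prod_{j\ge0}(1-z^{N_j})$. We write $\ord$ for the order of vanishing at $z=0$, $\deg$ for the total degree, and $\|F\|$ for the sum of the moduli of the coefficients of a polynomial~$F$. Both $\Pi_k$ and $(1-z^{N_k})A_k$ are integer polynomials of degree less than $N_k$ and norm at most~$N_k$.

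\subsection*{Zero estimates}
Fix $j\ge0$ and a primitive $N_{j+1}$-th root of unity $\epsilon$. By \eqref{e:fe},
\begin{equation}\label{e:deck}
D(\epsilon z)=\rho(z)D(z),\qquad u(\epsilon z)=\rho(z)u(z)+\chi(z),
\end{equation}
with $\rho(z)=\Pi_{j+1}(\epsilon z)/\Pi_{j+1}(z)$ and $\chi(z)=A_{j+1}(\epsilon z)-\rho(z)A_{j+1}(z)$. All zeros of $\Pi_{j+1}$ are $N_j$-th roots of unity, and $\epsilon^{N_j}\ne1$. So there is no cancellation in $\rho$, and this rational function has degree at least $N_j$. Consequently:
\begin{itemize}
\item[$(*)$] If $s\in\CC(Z)\setminus\{0\}$ has degree less than $N_j/2$ and $s(\epsilon Z)\rho(Z)^i=s(Z)$ for an integer $i$, then $i=0$ and $s$ is constant.
\end{itemize}
Indeed, comparing degrees gives $i=0$, and then $s$ is a rational function of $Z^{N_{j+1}}$.

\begin{lemma}\label{l:zeroD}
If $Q\in\CC[Z,Y]$ is non-zero, $\deg Q\le d$ and $N_j>2d$, then $\ord Q(z,D)\le4d^2N_j$. In particular, $D$ is transcendental over $\CC(z)$.
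\end{lemma}

\begin{proof}
We may assume that $Q$ is irreducible, and that it involves two different powers of $Y$, since otherwise the order is at most~$1$. By $(*)$, the polynomials $Q$ and $Q^*=\Pi_{j+1}^dQ(\epsilon Z,\rho Y)$ are not proportional over $\CC(Z)$, hence they are coprime in $\CC(Z)[Y]$. Their resultant with respect to $Y$ is a non-zero polynomial of degree at most $d^2+d(d+2dN_j)\le4d^2N_j$, which lies in the ideal $(Q,Q^*)$ of $\CC[Z,Y]$. By \eqref{e:deck}, $\ord Q^*(z,D)=\ord Q(z,D)$, so the resultant vanishes at least to this order.
\end{proof}

\begin{lemma}\label{l:lin}
The series $1,u,D$ are linearly independent over $\CC(z)$.
\end{lemma}

\begin{proof}
Let $r_0+r_1u+r_2v=0$ with polynomials of degree at most $d$. Take $j$ with $N_j>d$, and let $a_m,b_m$ be the coefficients of $u_j,v_j$. For $m\ge1$ and $d\le i<N_j$, consider the coefficient of $z^{mN_j+i}$ in this relation. By \eqref{e:fe}, it is the coefficient of $z^i$ in
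\[
(r_1+r_2)(1-z^{N_j})A_j+a_mr_1\Pi_j+b_mr_2\Pi_j .
\]
We have $(a_m,b_m)=(1,0)$ for $m=1$, and $(a_m,b_m)=(0,1)$ for $m=|\beta_{j+1}|+1$. Since some later block has length at least $3$, the product $D_j$ has a vanishing coefficient, so $a_m=b_m$ for some $m\ge1$. These three points are not collinear. Hence the coefficients of $z^i$ in $r_1\Pi_j$ and $r_2\Pi_j$ vanish. Letting $j\to\infty$, we see that $r_1D$ and $r_2D$ are polynomials, and $r_1=r_2=0$ by Lemma~\ref{l:zeroD}.
\end{proof}

\begin{lemma}\label{l:zero}
Let $F\in\QQ[Z,X,Y]$ be irreducible over $\QQ$ and of degree at least $2$ in $(X,Y)$, with $\deg F\le d$. Suppose that every interval $(x,x^2]$ with $x\ge d$ contains some~$N_j$. Then $\ord F(z,u,D)=O(d^{40})$, with an absolute constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:zeroD} and the hypothesis,
\begin{equation}\label{e:Q}
\ord Q(z,D)\le16\max\{d,\deg Q\}^4\qquad\text{for all non-zero }Q\in\CC[Z,Y].
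\end{equation}
So we may assume that $F$ involves $X$. If $F$ is reducible over $\CC$, then its factors are distinct and conjugate over $\QQ$, hence they have the same order at $(z,u,D)$. Applying \eqref{e:Q} to the resultant of two of them with respect to $X$ gives $\ord F(z,u,D)\le16d^9$.

Let $F$ be irreducible over $\CC$. Choose $j$ with $4d^2<N_j\le16d^4$; then $N_{j+1}\le N_j^2$. The polynomial $F^*=\Pi_{j+2}^dF(\epsilon Z,\rho X+\chi,\rho Y)$ has degree at most $3dN_{j+1}$ and, by \eqref{e:deck}, the same order as $F$. If $F$ and $F^*$ are not proportional over $\CC(Z)$, then their resultant with respect to $X$ is non-zero of degree $O(d^{10})$, and \eqref{e:Q} finishes the proof.

Suppose that they are proportional. Write $F=\sum_lF_l(Z,X)Y^l$, choose $F_l$ of positive degree in $X$, and let $c(Z)$ be the mean of its roots in~$X$. This is a rational function of degree at most $d$, and proportionality gives $c(\epsilon Z)=\rho(Z)c(Z)+\chi(Z)$. Hence $G=F(Z,X+c(Z),Y)$ is proportional to $G(\epsilon Z,\rho X,\rho Y)$. Write $G=\sum s_{il}(Z)X^iY^l$. The quotient of two non-zero coefficients $s_{il}$ has degree at most $d+d^2<N_j/2$. By $(*)$, $G$ is a $\CC(Z)$-multiple of a homogeneous polynomial in $\CC[X,Y]$. Its degree is at least $2$, so it is reducible over $\CC(Z)$. This contradicts the irreducibility of~$F$.
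\end{proof}

The next lemma is a truncated version of the classical fact that the coefficients of an algebraic series satisfy a linear recurrence with polynomial coefficients.

\begin{lemma}\label{l:rec}
Let $\phi=\sum a_mz^m\in\CC[[z]]$, and let $Q\in\CC[Z,X]$ be non-zero, with $\deg Q\le d$ and $\ord Q(z,\phi)\ge T$, where $d\ge1$. Put $\ell=4d^2+2d$. There are polynomials $p_0,\dots,p_\ell$ of degree at most $2d$, not all zero, such that
\[
\sum_{i=0}^\ell p_i(m)\,a_{m+i}=0\qquad\text{for all }0\le m<T/d-10d^3.
\]
\end{lemma}

\begin{proof}
We may assume that $T':=\lceil T/d\rceil>10d^3$. Passing to a factor, we may assume that $Q$ is irreducible with $\ord Q(z,\phi)\ge T'$; then $Q$ involves~$X$. The resultant of $Q$ and $Q_X$ shows that $\ord Q_X(z,\phi)\le d^2$. Put $\partial=Q_X\partial_Z-Q_Z\partial_X$, $H_0=X$ and $H_{j+1}=Q_X\,\partial H_j-2jH_j\,\partial Q_X$. Then $\deg H_j\le2jd+1$. From $Q_X\phi'\equiv-Q_Z\pmod{z^{T'-1}}$, we get by induction
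\[
Q_X(z,\phi)^{2j}\phi^{(j)}\equiv H_j(z,\phi)\pmod{z^{T'-j}}.
\]
The $(4d^2+1)(2d+1)$ polynomials $Z^iQ_X^{4d-2j}H_j$ with $0\le i\le4d^2$, $0\le j\le2d$ have degree at most $8d^2+1$. Modulo $Q$, the polynomials of this degree form a space of dimension at most $d(8d^2+2)$. So there is a non-trivial linear relation modulo $Q$, with coefficients $\lambda_{ij}$, say. Dividing by $Q_X(z,\phi)^{4d}$, we obtain $\ord\sum\lambda_{ij}z^i\phi^{(j)}\ge T'-2d-4d^3$. The coefficient of $z^{m+4d^2}$ gives the recurrence. It is non-trivial because terms with the same $j-i$ and different $j$ contribute polynomials in $m$ of different degrees.
\end{proof}

\subsection*{Diophantine tools}
We use three standard facts; see~\cite{Wal}. Here, $h$ is the absolute logarithmic height.
\begin{itemize}
\item \emph{Liouville's inequality.} If $F$ is an integer polynomial, $\alpha_1,\dots,\alpha_n$ lie in a number field of degree $\Delta$, and $F(\alpha_1,\dots,\alpha_n)\ne0$, then
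\[
\log|F(\alpha_1,\dots,\alpha_n)|\ge-\Delta\Big(\log\|F\|+\sum\nolimits_ih(\alpha_i)\deg_{X_i}F\Big).
\]
\item \emph{Siegel's lemma.} A homogeneous linear system with $n$ unknowns, at most $n/2$ equations and integer coefficients bounded by $H\ge1$ has a non-zero integer solution bounded by~$nH$.
\item \emph{Factors.} If $G$ divides $F\ne0$ in $\ZZ[Z,X,Y]$, then $\log\|G\|\le\log\|F\|+O(\deg F)$. If $\alpha$ is a root of multiplicity $s$ of a non-zero $F\in\ZZ[Z]$, then $s\deg\alpha\le\deg F$ and $s\,h(\alpha)\deg\alpha\le\log\|F\|$.
\end{itemize}
We need a variant of Gelfond's criterion in which the degrees may be much larger than the logarithmic heights.

\begin{lemma}\label{l:gelfond}
Let $\eta\in\CC$ with $|\eta|<1$, and let $\Delta_k,H_k\ge1$ be non-decreasing sequences with $H_k\ge\log\Delta_k$. Suppose that there are non-zero $G_k\in\ZZ[Z]$ with
\[
\deg G_k\le\Delta_k,\quad\log\|G_k\|\le H_k,\quad|G_k(\eta)|\le e^{-T_k},\quad\frac{T_k}{\Delta_{k+1}H_{k+1}}\to\infty.
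\]
Then $\eta$ is algebraic.
\end{lemma}

\begin{proof}
Let $k$ be large, let $\alpha_k$ be a root of $G_k$ closest to $\eta$, and write $G_k=(Z-\alpha_k)^sG$ with $G(\alpha_k)\ne0$. Every root $\alpha$ satisfies $|\alpha_k-\alpha|\le2|\eta-\alpha|$, so $|G(\alpha_k)|\le2^{\Delta_k}|G(\eta)|$. The number $G(\alpha_k)$ is a value of the integer polynomial $G_k^{(s)}/s!$, whose norm is at most $\Delta_k^se^{H_k}$. Liouville's inequality gives $\log|G(\alpha_k)|\ge-3\Delta_kH_k$. Hence $|\eta-\alpha_k|\le e^{-T_k/(2s)}$. As $s\le\Delta_k$, we have $\alpha_k\to\eta$, and $|\alpha_k|<1$. Therefore
\[
|G_{k-1}(\alpha_k)|\le e^{-T_{k-1}}+\Delta_ke^{H_k}e^{-T_k/(2s)}<e^{-2\Delta_kH_k/s}.
\]
By Liouville's inequality, $G_{k-1}(\alpha_k)=0$, so $|\eta-\alpha_{k-1}|\le|\eta-\alpha_k|$. These distances are eventually non-decreasing and tend to zero, thus $\eta=\alpha_k$ for large~$k$.
\end{proof}

Let $F\in\ZZ[Z,X,Y]$ have degree at most $d$, and let $\phi=F(z,u_k,D_k)$. The coefficient of $z^{m+i}$ in $\phi$ is an integer of modulus at most $\|F\|(m+i+1)^d\le\|F\|(m+1)^d2^{di}$. Summing a geometric series gives
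\begin{align}
|\phi(z)|&\le2\|F\|(m+1)^d|z|^m&&\text{if }\ord\phi\ge m,\ |z|\le2^{-d-1},\label{e:up}\\
|\phi(z)|&\ge|z|^m/2&&\text{if }\ord\phi=m,\ 4\|F\|(2m+2)^d|z|\le1.\label{e:low}
\end{align}
With $N=N_k$, put
\[
\Phi_k(Z,X,Y):=\Big(Z^N,\frac{X-A_k(Z)}{\Pi_k(Z)},\frac Y{\Pi_k(Z)}\Big),\qquad F^{[k]}:=\Pi_{k+1}^d\cdot F\circ\Phi_k.
\]
By \eqref{e:fe}, $\Phi_k$ maps $(z,u(z),D(z))$ to $(z^N,u_k(z^N),D_k(z^N))$. Moreover, $F^{[k]}$ is an integer polynomial with
\begin{equation}\label{e:pull}
\deg_ZF^{[k]}\le3dN,\qquad\deg_{(X,Y)}F^{[k]}\le d,\qquad\|F^{[k]}\|\le(3N)^d\|F\|.
\end{equation}
Note that $|\Pi_k|\asymp1$ on compact subsets of the open unit disc, uniformly in~$k$.

\subsection*{Algebraic independence}
Suppose from now on that Theorem~\ref{t:series} fails. Thus the coordinates of $\omega:=(\xi,u(\xi),D(\xi))$ generate a field $\QQ(\omega)$ of transcendence degree at most one, for some $0<|\xi|<1$. The letters $c,C$ denote positive constants that are independent of $k$ and may change from line to line. We first exclude long blocks.

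\begin{proposition}\label{p:growth}
Under this assumption, $N_{k+1}\le N_k^{6/5}$ for all large $k$.
\end{proposition}

\begin{proof}
Write $N=N_k$, $n=|\beta_{k+1}|$, $V=N^{1/5}$, and let $\theta$ be the slope of $\beta_{k+1}$. Suppose that $n>V$ for infinitely many $k$, and consider only large $k$ with this property.

\smallskip
\emph{Step 1: an algebraic point close to $\omega$.}
We have $|D(\xi)-\Pi_{k+1}(\xi)|\asymp|\xi|^{Nn}$. If $\xi$ and $D(\xi)$ were both algebraic, Liouville's inequality would bound this from below by $e^{-CN}$, which is impossible. Let $\eta=\xi$ if $\xi$ is transcendental, and $\eta=D(\xi)$ otherwise. Then $\eta$ is transcendental and $\QQ(\omega)$ is algebraic over $\QQ(\eta)$. The implicit function theorem, applied to minimal polynomials, gives functions $\omega_0,\omega_1,\omega_2$ of a variable $\lambda$ that are algebraic over $\QQ(\lambda)$, holomorphic near $\eta$, and satisfy $(\omega_0,\omega_1,\omega_2)(\eta)=\omega$. In the first case $\omega_0(\lambda)=\lambda$. In the second case $\omega_0(\lambda)=\xi$ and $\omega_2(\lambda)=\lambda$. The holomorphic functions
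\[
g_1=\omega_1+\omega_2-v\circ\omega_0,\qquad g_2=\omega_2-D\circ\omega_0
\]
do not depend on $k$ and vanish at $\eta$. We have $g_2\not\equiv0$; in the first case, this follows from Lemma~\ref{l:zeroD}. Near $\eta$, we have $(D-\Pi_{k+1})\circ\omega_0=O(e^{-cNn})$ uniformly. By Rouch\'e's theorem, there is $\lambda_k$ with
\[
\omega_2(\lambda_k)=\Pi_{k+1}(\omega_0(\lambda_k)),\qquad|\lambda_k-\eta|\le e^{-cNn}.
\]
Put $\alpha_i=\omega_i(\lambda_k)$. We claim that the $\alpha_i$ generate a number field whose degree $\Delta$ satisfies
\begin{equation}\label{e:heights}
\Delta\le CN,\qquad\Delta h(\alpha_0)\le C\log N,\qquad\Delta h(\alpha_1),\,\Delta h(\alpha_2)\le CN.
\end{equation}
In the first case, fix a non-zero integer polynomial $\Psi$ with $\Psi(\lambda,\omega_2(\lambda))\equiv0$. Then $\lambda_k$ is a root of $\Psi(Z,\Pi_{k+1}(Z))$, which is non-zero for large $k$, of degree $O(N)$ and norm $N^{O(1)}$. In the second case, $\lambda_k=\Pi_{k+1}(\xi)$ has bounded degree and height $O(N)$. In both cases, the $\alpha_i$ have bounded degree over $\QQ(\lambda_k)$ and height $O(1+h(\lambda_k))$. This proves \eqref{e:heights}.

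Let $(z_k,x_k,y_k)=\Phi_k(\alpha_0,\alpha_1,\alpha_2)$. Then $-\log|z_k|\asymp N$, $y_k=1-z_k$, and
\begin{equation}\label{e:g}
x_k+y_k-v_k(z_k)=\frac{g_1(\lambda_k)}{\Pi_k(\alpha_0)},\qquad y_k-D_k(z_k)=\frac{g_2(\lambda_k)}{\Pi_k(\alpha_0)}.
\end{equation}
These two numbers, and hence also $x_k-u_k(z_k)$, are $O(e^{-cNn})$. Let $F$ be an integer polynomial with $\deg F\le d$ and $\log\|F\|=O(d\log N)$. Liouville's inequality for $F^{[k]}$, with \eqref{e:pull} and \eqref{e:heights}, shows that
\begin{equation}\label{e:liou}
F(z_k,x_k,y_k)=0\quad\text{or}\quad|F(z_k,x_k,y_k)|\ge e^{-CdN\log N}.
\end{equation}

\smallskip
\emph{Step 2: a rational approximation of $\theta$.}
We show that there is a reduced fraction $p/q\in[0,1]$ with
\begin{equation}\label{e:pq}
q<n,\qquad0<q\,|q\theta-p|\le V^{-1/4}.
\end{equation}
Let $d=\lfloor(\log N)^2\rfloor$. Siegel's lemma gives a non-zero $Q\in\ZZ[Z,X]$ with $\deg Q\le d$, $\log\|Q\|=O(d\log d)$ and $\ord Q(z,u_k)\ge\lfloor d^2/4\rfloor$. By \eqref{e:up} and \eqref{e:g}, we have $|Q(z_k,x_k)|\le e^{-cd^2N}+e^{-cNn}$. So $Q(z_k,x_k)=0$ by \eqref{e:liou}, and therefore $|Q(z_k,u_k(z_k))|\le e^{-cNn}$. If $\ord Q(z,u_k)\le V$, then \eqref{e:low} applies at $z_k$ and shows that this order is at least $cn$. In any case, it is at least $cV$, and we may take $c\le1$.

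By Lemma~\ref{l:rec}, the coefficients $a_m$ of $u_k$ satisfy a recurrence $\sum_{i=0}^\ell p_i(m)a_{m+i}=0$ for $0\le m<cV/d-10d^3$. In this range $m+\ell<n$, so \eqref{e:mech} gives $(a_m,\dots,a_{m+\ell})=W(m\theta)$, where
\[
W(x)=\big(\lceil x+i\theta\rceil-\lceil x+(i-1)\theta\rceil\big)_{0\le i\le\ell}\qquad(x\in\mathbb R/\ZZ).
\]
Let $\varepsilon>0$ be the least distance of $\theta,2\theta,\dots,(\ell+1)\theta$ from $\ZZ$. The points $-i\theta$, $-1\le i\le\ell$, cut the circle into open arcs of length at least $\varepsilon$, on each of which $W$ is constant. The jump of $W$ at $-i\theta$ is $\mathbf e_i-\mathbf e_{i+1}$, where $\mathbf e_0,\dots,\mathbf e_\ell$ are the unit vectors and $\mathbf e_{-1}=\mathbf e_{\ell+1}=0$. Thus the values of $W$ on the arcs span $\CC^{\ell+1}$. Hence there is an arc whose value $(w_i)$ makes $\sum_iw_ip_i$ a non-zero polynomial. For $m$ in the above range, $m\theta$ visits this arc at most $2d$ times. So there are at least $V^{3/4}$ consecutive $m$ for which $m\theta$ avoids it.

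Dirichlet's theorem gives a reduced fraction $p/q$ with $q\le V^{3/4}$ and $|q\theta-p|\le V^{-3/4}$. Any $q$ consecutive multiples of $\theta$ lie at distance less than $1/q$ from $q$ equally spaced points, so they meet every open arc of length $3/q$. Hence $q<3/\varepsilon$. If $\varepsilon\ge V^{-1/3}$, then $q|q\theta-p|\le3V^{-5/12}$. If $\varepsilon<V^{-1/3}$, we take instead the fraction that realizes $\varepsilon$, for which $q\le\ell+1$ and $q|q\theta-p|\le(\ell+1)V^{-1/3}$. In both cases $q<n$, so $p/q\ne\theta$, and \eqref{e:pq} holds.

\smallskip
\emph{Step 3: comparing two orders of vanishing.}
Exchanging $L$ and $R$ in $\bs$ replaces $(u,v)$ by $(\frac1{1-z}-v,\frac1{1-z}-u)$ and $\theta$ by $1-\theta$. It preserves $\QQ(\omega)$ and all $N_k$. So we may assume that \eqref{e:pq} holds with $p/q<\theta$ for infinitely many $k$, and consider only those. Let $s$ be the positive integer $n(q\theta-p)$; then $qs/n\le V^{-1/4}$.

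Let $m$ be the least positive integer for which the open interval $(mp/q,m\theta)$, of length $ms/(qn)$, contains an integer. Such an interval must have length greater than $1/q$, and this length suffices if $mp\equiv-1\pmod q$. Hence
\begin{equation}\label{e:m}
n/s<m\le n/s+q<2n.
\end{equation}
Consider the series $w(z)=(1-z)\sum_{i\ge0}(\lfloor ip/q\rfloor+1)z^i$. Its coefficients lie in $\{0,1\}$, and $(1-z^q)w(z)$ is a polynomial of degree at most $q$. The word of $v_k$ starts with $\beta_{k+1}(1)\beta_{k+1}(0)$. By \eqref{e:mech}, the coefficient of $z^i$ in $v_k/(1-z)$ is therefore $1$ for $i=0$, and $\lceil i\theta\rceil$ for $1\le i<2n$. Since $\lceil i\theta\rceil-\lfloor ip/q\rfloor-1$ is the number of integers in $(ip/q,i\theta)$, we obtain $\ord(v_k-w)=m$.

Both $m$ and $n$ are at least $n/s\ge qV^{1/4}$. By \eqref{e:g}, we get
\[
|x_k+y_k-w(z_k)|\le\exp(-cqNV^{1/4}).
\]
Applying \eqref{e:liou} to the polynomial $(1-Z^q)(X+Y-w(Z))$ of degree $q+1$ shows that $x_k+y_k=w(z_k)$. The series $w-v_k$ and $1-z-D_k$ have coefficients in $\{0,\pm1\}$ and orders $m$ and $n$. So \eqref{e:g} now yields
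\[
|g_1(\lambda_k)|\asymp|z_k|^m,\qquad|g_2(\lambda_k)|\asymp|z_k|^n.
\]
In particular, $g_1\not\equiv0$. Let $i_1,i_2\ge1$ be the orders of $g_1,g_2$ at $\eta$. Then $|z_k|^{i_2m}\asymp|z_k|^{i_1n}$, and $z_k\to0$ forces $m/n=i_1/i_2$ for large $k$. By \eqref{e:m},
\[
1<s\,i_1/i_2\le1+V^{-1/4}.
\]
This is impossible for large $k$, because $s\,i_1$ is an integer and $i_2$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:series}]
Let $k$ be large, $N=N_k$ and $d=\lfloor\sqrt N\rfloor$. Siegel's lemma gives a non-zero $F\in\ZZ[Z,X,Y]$ with $\deg F\le d$, $\log\|F\|=O(d\log d)$ and $\ord F(z,u_k,D_k)\ge\lfloor d^3/12\rfloor$. We claim that
\begin{equation}\label{e:small}
0<|F^{[k]}(\omega)|\le\exp(-cN^{5/2}).
\end{equation}
The upper bound follows from \eqref{e:up} at $z=\xi^N$. For the lower bound, let $G$ be an irreducible factor of $F$ in $\ZZ[Z,X,Y]$, so that $\log\|G\|=O(d\log d)$. We must show that $\phi=G(z,u_k,D_k)$ does not vanish at $\xi^N$. We apply the zero estimates to the sequence $\beta_{k+1}\beta_{k+2}\cdots$.

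If $G$ has degree at most one in $(X,Y)$, then $\phi\ne0$ by Lemma~\ref{l:lin}. Its coefficients are integers bounded by $\|G\|$, so it has no zero with $0<|z|<1/(\|G\|+1)$, and $\phi(\xi^N)\ne0$. Otherwise, we use Lemma~\ref{l:zero} with $N$ in place of $d$. Its hypothesis holds by Proposition~\ref{p:growth}: for $x\ge N$, the first quotient $N_{k+j}/N$ exceeding $x$ is at most $(Nx)^{6/5}/N\le x^2$. Thus $\ord\phi=O(N^{40})$. Since $d\log N=o(N)$, inequality \eqref{e:low} applies at $\xi^N$. This proves \eqref{e:small}.

If $\omega$ is algebraic, then \eqref{e:pull} and \eqref{e:small} contradict Liouville's inequality. Otherwise, choose a transcendental $\eta\in\QQ(\omega)$ with $|\eta|<1$, taking $\eta=\xi$ if $\xi$ is transcendental. Choose a non-zero $E\in\ZZ[Z]$ and an integer $b\ge1$ such that $E(\eta)u(\xi)$, $E(\eta)D(\xi)$ and $b\xi$ are integral over $\ZZ[\eta]$, with $b=1$ if $\eta=\xi$. The norm of $b^{3dN}E(\eta)^dF^{[k]}(\omega)$ from $\QQ(\omega)$ to $\QQ(\eta)$ equals $G_k(\eta)$ for a non-zero $G_k\in\ZZ[Z]$.

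For complex $\lambda$ with $E(\lambda)\ne0$, the number $G_k(\lambda)$ is a product of $[\QQ(\omega):\QQ(\eta)]$ factors $b^{3dN}E(\lambda)^dF^{[k]}(\xi',x',y')$. Here $E(\lambda)x'$ and $E(\lambda)y'$ are $O(\max\{1,|\lambda|\}^C)$, while $\xi'=\lambda$ if $\xi$ is transcendental, and $\xi'$ is a conjugate of $\xi$ otherwise. Estimating these factors by \eqref{e:pull}, for $\lambda\to\infty$ and for $|\lambda|=1$, we obtain
\begin{align*}
\deg G_k&\le CN^{3/2},&\log\|G_k\|&\le CN^{1/2}\log N&&\text{if $\xi$ is transcendental},\\
\deg G_k&\le CN^{1/2},&\log\|G_k\|&\le CN^{3/2}&&\text{if $\xi$ is algebraic}.
\end{align*}
At $\lambda=\eta$, all factors are at most $\exp(CN^{3/2})$ in modulus, and one of them is controlled by \eqref{e:small}. Hence $|G_k(\eta)|\le\exp(-cN_k^{5/2})$. By Proposition~\ref{p:growth},
\[
N_{k+1}^2\log N_{k+1}=O(N_k^{12/5}\log N_k)=o(N_k^{5/2}).
\]
So $\eta$ is algebraic by Lemma~\ref{l:gelfond}, a contradiction.
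\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
(i) Cut $J$ into finitely many intervals over which the graph of $\cK$ has diameter at most $\delta$, and remove all $I_\sigma,J_\sigma$ with $|\sigma|<n$. By Theorem~\ref{t:prefix} and its proof, this splits $\cC\cap J$ into $O(n^\gamma)$ pieces. Let $\mu_\bs\ne\mu_{\bs'}$ lie in the same piece, and let $\tau$ be the longest common prefix of $\bs$ and $\bs'$. The two points are separated by $I_{\tau M}$ or $J_{\tau M}$, so $|\tau M|\ge n$. Both $\ba_\bs$ and $\ba_{\bs'}$ start with $\tau M(0)$, and both $\bb_\bs$ and $\bb_{\bs'}$ start with $\tau M(1)$. By Lemma~\ref{l:trans}, the piece has diameter $O(e^{-cn})$. Taking $n\asymp\log\frac1r$ gives the upper bound.

By continuity, there is $\tau\in S^*$ such that $\mu_\bs\in J$ for all $\bs$ starting with $\tau$. For each $\sigma\in S^*M$, the interval $I_{\tau\sigma}\subset J$ has length at least $e^{-C|\sigma|}$ by Lemma~\ref{l:gap}, with $C$ depending on~$\tau$. So at least $c(\log\frac1r)^\gamma$ of these disjoint intervals are longer than $r$. Their left endpoints lie in $\cC\cap J$, which gives the lower bound.

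For $\cE$, the same arguments apply with $\tau\in\{L,R\}^*$ and $\sigma\in B$; the number of blocks of length less than $n$ is $\sum_{2\le m<n}\varphi(m)\asymp n^2$. The assertion on dimensions follows because $\cC$ is a countable union of sets of box dimension zero.

\smallskip
(ii) The case $s>\gamma$ follows from (i). It remains to show that the measure is positive for all $0<s<\gamma$, as it is then infinite for all these $s$. Choose a finite set of blocks $\beta$ with $\sum|\beta|^{-s}\ge1$, and give each of them a probability at most $|\beta|^{-s}$. Independent choices of blocks define, through $\bs\mapsto\mu_\bs$, a probability measure on a compact subset of~$\cT$.

Let an interval of small length $r$ contain a point $\mu_\bs$ of the support. Let $\sigma$ be the longest product of initial blocks of $\bs$ with $C|\sigma|\le\log\frac1r$, where $C$ is as in Lemma~\ref{l:gap}. Then $|\sigma|\asymp\log\frac1r$. The points of $\cC$ whose sequence starts with $\sigma$ are those between $I_\sigma$ and $J_\sigma$, and both intervals are longer than $r$. So our interval has measure at most $|\sigma|^{-s}=O((\log\frac1r)^{-s})$, and the mass distribution principle applies.

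\smallskip
(iii) Analyticity on the intervals $I_\sigma,J_\sigma$, respectively $I'_\sigma,J'_\sigma$, follows from the implicit function theorem. Let $q_0=\mu_\bs$ with $\bs=(\sigma_n)\in\Sigma$, let $\bq=(q_0,\cK(q_0))$, and consider $\sigma=\sigma_1\cdots\sigma_nM$ as $n\to\infty$. The intervals $I_\sigma,J_\sigma$ converge to $q_0$. The pairs of words at their endpoints start with $(\sigma(0),\sigma(1))$, and so does $(\ba_\bs,\bb_\bs)$. By Lemma~\ref{l:trans}, the corresponding points $\bq'$ of the graph satisfy $|\bq'-\bq|=O(t_\sigma(\bq))$. This is exponentially small in $|\sigma|$, so $t_\sigma(\bq')\asymp t_\sigma(\bq)$. By Lemma~\ref{l:gap}, the distance from $q_0$ to each of $I_\sigma,J_\sigma$ is at most a constant times its length.

If $\cK$ were differentiable at $q_0$, its difference quotients over $I_\sigma$ and $J_\sigma$ would therefore both tend to $\cK'(q_0)$. But $\sigma(1\ol0)\to\bb_\bs$ and $\sigma(0\ol1)\to\ba_\bs$, and the partial derivatives of $f$ and $\tilde f$ depend continuously on the word and the point. By the mean value theorem, the two quotients tend to the slopes at $\bq$ of the curves $\tilde f_{\bb_\bs}=0$ and $f_{\ba_\bs}=0$. These slopes differ by Lemma~\ref{l:trans}.

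For $\cG$ and $q_0\in\cE$, we have $\sigma\in B$, and the same argument applies with $I'_\sigma,J'_\sigma$. At $\nu_\sigma$, the one-sided derivatives of $\cG$ differ by Lemma~\ref{l:trans}.
\end{proof}

For Theorem~\ref{t:arith}, we use two known results. Mahler~\cite{Mah} proved that $\prod_{j\ge0}(1-t^{2^j})$ is transcendental for algebraic $t$ with $0<|t|<1$. For irrational $\theta\in(0,1)$, the Hecke--Mahler series
\[
F_\theta(z_1,z_2)=\sum_{m\ge1}\sum_{i=1}^{\lfloor m\theta\rfloor}z_1^mz_2^i
\]
is transcendental at all non-zero algebraic $z_1,z_2$ with $|z_1|<1$ and $|z_1||z_2|^\theta<1$; see \cite{LP} and \cite[Theorem~1.1]{BL}. If $\ba$ is the Sturmian word in \eqref{e:mech}, then summation over $m$ for fixed $i$ gives
\[
\pi_{x,y}(\ba)=z_1^2z_2+z_1z_2(1-z_1)F_\theta(z_1,z_2),\qquad z_1=1/x,\quad z_2=x/y.
\]
Hence $\pi_{x,y}(\ba)$ is transcendental for all algebraic $x,y>1$. So is $\widehat\ba(t)=\pi_{1/t,1/t}(\ba)/t$ for algebraic $t\in(0,1)$.

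\begin{proof}[Proof of Theorem~\ref{t:arith}]
Let $q_1=\cK(q_0)$ and $\bq=(q_0,q_1)$. If $q_0\notin\cT$, then $q_1$ is a zero of $f_\ba(q_0,\cdot)$ or $\tilde f_\bb(q_0,\cdot)$ for an eventually periodic word. This is a non-constant rational function over $\QQ(q_0)$, so $q_1$ is algebraic over $\QQ(q_0)$. The same holds for $\cG(q_0)$.

Let now $q_0=\mu_\bs$ with primitive $\bs$. Whenever $\bs=\sigma\bs'$ with $\sigma\in S^*M$, Lemma~\ref{l:prod} and \eqref{e:sys} show that
\begin{equation}\label{e:field}
t:=t_\sigma(\bq),\quad\widehat\ba_{\bs'}(t),\quad\widehat\bb_{\bs'}(t)\quad\text{belong to }\QQ(q_0,q_1).
\end{equation}
There are three cases.

If $\bs$ contains infinitely many $M$ and does not end with $\ol M$, then $q_0$ and $q_1$ are algebraically independent by \eqref{e:field} and Theorem~\ref{t:series}.

If $\bs=\sigma\ol M$ with $\sigma\in S^*M$, then $\widehat\ba_{\ol M}(z)+\widehat\bb_{\ol M}(z)=\frac1{1-z}$ and Lemma~\ref{l:prod} give
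\begin{equation}\label{e:TM}
\pi_\bq(\sigma(\ol0))+\pi_\bq(\sigma(\ol1))=\frac1{q_1}+\frac1{q_0(q_1-1)}.
\end{equation}
For fixed $q_0$, both sides are rational functions of $q_1$, and only the right one has a pole at $q_1=1$. So $q_1$ is algebraic over $\QQ(q_0)$. If $q_0$ were algebraic, then by \eqref{e:field} so would be $t$ and $\widehat\bb_{\ol M}(t)-\widehat\ba_{\ol M}(t)=\prod_j(1-t^{2^j})$, contrary to Mahler's theorem.

Finally, let $\bs=\beta_1\cdots\beta_k\bs'$ with $k\ge0$ blocks and a primitive $\bs'\in\{L,R\}^\infty$. The words $\ba_{\bs'}$ and $\bb_{\bs'}$ differ only in the first two letters. Subtracting the equations \eqref{e:sys}, and using Lemma~\ref{l:prod} if $k\ge1$, we find
\[
(q_0-1)(q_1-1)\Big(1+\prod_{j=1}^k(1-t_j)\Big)=1.
\]
As a rational function of $q_1$, the left side vanishes at $q_1=1$. So $q_1$ is again algebraic over $\QQ(q_0)$. If $q_0$ were algebraic, the theorem on Hecke--Mahler series would contradict \eqref{e:sys} for $k=0$ and \eqref{e:field} for $k\ge1$.

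This proves (i) and (ii). By (ii) and the first paragraph, $\cG$ and $\cK$ map algebraic numbers to algebraic numbers. They are involutions, so (iii) follows. For (iv), exchanging the digits maps $U_{q_0,q_1}$ onto $U_{q_1,q_0}$ by \cite[Lemma~3.1]{KSZ}, so we may assume that $q_0$ is algebraic. Then $U_{q_0,q_1}$ is countable for $q_1<\cK(q_0)$ by definition, and for $q_1=\cK(q_0)$ by (ii). For $q_1>\cK(q_0)$, it has positive entropy by \cite[Theorem~2.1]{KSZ}.
\end{proof}

\section{Open problems}
\begin{enumerate}[\upshape(i)]
\item Is there a gauge function for which the Hausdorff measure of $\cT$ is positive and locally finite?
\item Which algebraic relations hold between $\mu_\bs$ and $\mu_{\bs'}$ for two different primitive sequences?
\end{enumerate}

\end{document}
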